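# The Onset of Percolative Crystallization in Supercooled Liquids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stevenson and Wolynes proposed that a deeply supercooled liquid crystallizes by percolation through the favorable cells of its dynamical mosaic. They placed the transition at a static threshold and assigned one rate to each side of it. We analyze their kinetic rules with the renewal of the mosaic by α relaxation included. We prove that a spanning crystalline web need not wait for the homogeneous percolation temperature, or even for the higher heterogeneous one, $T_p$. When cells convert quickly, the web appears after a time proportional to $(T-T_p)/\omega_\alpha$, which we bound from both sides. We also prove that growth from a seed decouples from α relaxation before $T_p$ is reached. Given the standard scaling of static percolation, matching bounds replace the predicted jump in growth speed by a crossover, with $v\propto\omega_\alpha(T-T_p)^{-1.88}$ above $T_p$ and $v\propto\omega_\alpha^{0.15}$ at $T_p$.

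---

A supercooled liquid can be studied in equilibrium only while it relaxes faster than it crystallizes. Classical theory guarantees this ordering by making nucleation and growth proportional to the structural relaxation rate $\omega_\alpha$. Stevenson and Wolynes [1] argued from the random first order transition theory of glasses [2] that the guarantee fails near the glass transition. The liquid there is a mosaic of cells with different energies, and some cells can crystallize without an α rearrangement. The authors used this mechanism to interpret the fast crystal growth seen near $T_g$ [3,4] and the excess scattering reported by Fischer [5].

Their account has two thresholds. A web of crystal forms rapidly once the cells that can nucleate unaided percolate, which they expected only well below $T_g$. At a higher temperature $T_p$, the cells that can convert next to existing crystal percolate, and the growth rate switches from a multiple of $\omega_\alpha$ to a much larger value. They noted that the sample must eventually crystallize below $T_p$, and left the detailed kinetics open. The picture has recently been extended to devitrification [6] and polyamorphism [7], with regimes again separated by static percolation thresholds. To our knowledge the rates near these thresholds have not been derived.

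Related problems are known in other settings. Transport through rearranging clusters is called dynamic percolation [8]. Fronts crossing a frozen mixture of fast and slow bonds were treated by scaling arguments [9,10], and rigorously in the plane [11,12]. The mosaic differs from the frozen mixture because a blocked cell may open at any moment, and this changes the exponents.

We obtain two sets of results. The first bounds the time at which the web spans the sample, and shows that the web can outrun α relaxation above both static thresholds. The second bounds the growth speed in terms of ordinary percolation. These bounds are proved for the three dimensional model defined below. The numerical exponents require in addition two stated scaling hypotheses about static percolation, which we do not prove.

We begin with the kinetic rules and the facts we borrow from percolation theory. We then treat the web, growth from a seed, and the growth law near $T_p$. The last two sections discuss observations and the limits of the model.

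## Mosaic Cells and Their Conversion Rates

In Ref. [1] the driving force in a cell is a Gaussian variable that stays fixed until the cell's surroundings rearrange. The cell can nucleate unaided with probability

$$p_0=\tfrac12\,\mathrm{erfc}\left\{\frac{s_c(T)-s_c(T_{\rm crit})}{\sqrt{2k_B\Delta C_p/n_\nu}}\right\}.\tag{1}$$

Here $s_c$ is the configurational entropy, $\Delta C_p$ the configurational heat capacity, $n_\nu$ the size of a nanocrystallite, and $T_{\rm crit}$ the temperature at which a typical cell can nucleate directly. Next to existing crystal the corresponding probability $p$ follows from Eq. (1) with $n_\nu$ halved. Thus $p>p_0$ above $T_{\rm crit}$. The two conversion rates are

$$k_0=\omega_\nu e^{-F_M^\ddagger/k_BT},\qquad k=\omega_\nu e^{-F_M^\ddagger/2k_BT},\tag{2}$$

where $\omega_\nu$ is the nanocrystallization rate and $F_M^\ddagger$ the classical nucleation barrier. The bounds below use only $0<p_0\le p<1$ and $k_0\le k$.

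We place the cells on a simple cubic lattice of unit spacing. Each is renewed independently at the Poisson rate $\omega\equiv\omega_\alpha$. Initially, and after each renewal, a cell is *ready* with probability $p$ and *blocked* otherwise. With probability $p_0$ it is both ready and *fertile*. A fertile cell crystallizes at rate $k_0$. A ready cell with a crystalline neighbor crystallizes at rate $k$. Crystal does not melt.

To realize these rules, give each cell independent Poisson streams of nucleation attempts and growth attempts. Let its renewals continue, as bookkeeping, after it has crystallized. The histories of different cells are then independent, and discarding attempts can only delay crystallization. The site percolation threshold is $p_c\approx0.3116$ [13]. The temperature $T_p$ is defined by $p=p_c$, so that $\delta=p_c-p$ is proportional to $T-T_p$ nearby. The letters $c$ and $C$ denote positive constants.

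Let $\Lambda_L$ be the cube of half-side $L$. Call it *well connected* if two conditions hold. An open path joins $\Lambda_L$ to the surface of $\Lambda_{5L}$, and all open paths from $\Lambda_{2L}$ to the surface of $\Lambda_{4L}$ are connected to each other inside $\Lambda_{4L}$. The cluster in $\Lambda_{5L}$ containing these paths is the *main cluster*. Translates of the cube by vectors in $L\mathbb Z^3$ are called blocks. The main clusters of adjacent well connected blocks overlap. We use two standard results.

**(A)** At any fixed density above $p_c$ there are constants $\rho,b>0$ with the following property. With probability tending to one as $L\to\infty$, a block is well connected, its main cluster has at least $\rho L^3$ sites, and any two of them are joined by an open path of at most $bL$ steps [14–16].

**(B)** Suppose blocks are declared good by a translation invariant rule that inspects independent cells within a fixed number of block spacings. There is an $\epsilon>0$, depending only on that number, such that good blocks percolate if each is good with probability at least $1-\epsilon$. Two blocks $n$ spacings apart are then joined by a chain of at most $Cn$ good blocks, with probability bounded below uniformly in $n$ [16,17].

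We also need an elementary count. Suppose the steps of a path take independent times, each at least as long as an exponential variable of rate $k$. Then $m$ steps take less than $m/20k$ with probability at most $(m/20)^m/m!\le(e/20)^m$. There are at most $6\cdot5^{m-1}$ self-avoiding paths of $m$ steps from the origin, so

$$P\{\text{some such path of } m\ge n \text{ steps takes less than } m/20k\}\le4\,(0.68)^n.\tag{3}$$

## The Renewing Mosaic and the Crystalline Web

Start with no crystal. Let $t_w$ be the infimum of the times at which an infinite connected set of crystalline cells exists with probability one.

A cell can be crystalline at time $t$ only if it has been ready at some moment up to $t$. These events are independent, with probability $1-(1-p)e^{-p\omega t}$. For $p<p_c$ this gives

$$\omega t_w\ge\frac1p\ln\frac{1-p}{1-p_c}.\tag{4}$$

The opposite bound rests on a ratchet. A cell that has nucleated stays crystalline through a renewal that would have blocked it, while other cells become ready at the usual rate. The fraction of cells available to the web therefore rises above $p$.

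Call a cell *locked in* at time $s$ if it is then blocked, but an earlier nucleation attempt fell while it was fertile. Let $f(t)$ be the probability of such an attempt by time $t$. The time a cell spends fertile in $[0,t]$ lies between $0$ and $t$ and has mean $p_0t$. Convexity of the exponential then gives $f(t)\ge p_0(1-e^{-k_0t})$. Conditioning on the time of the last renewal, the locked-in fraction is

$$a(s)=(1-p)\,\omega\int_0^s e^{-\omega(s-t)}f(t)\,dt\;\ge\;p_0(1-p)\left(1-e^{-\omega s}-\frac{\omega}{k_0}\right).\tag{5}$$

Put $\Omega=(k_0k^3)^{1/4}$, and suppose that $p+a(s)\ge p_c+2\eta$ for some $\eta>0$. We claim that there is a constant $A$, depending only on $\eta$ and $p_0$, such that

$$t_w\le s+A/\Omega\qquad\text{whenever }\ \omega\le\eta\,\Omega/A.\tag{6}$$

To prove this, set $t=A/\Omega$. Call a cell *passable* if it is locked in at time $s$, or if it is ready at $s$ and is not renewed before $s+t$. Cells are independently passable with probability $pe^{-\omega t}+a(s)\ge p_c+\eta$. Discard passable cells at random until the density is exactly $p_c+\eta$, and apply (A) with $L=\lfloor kt/4b\rfloor$. Since $k\ge\Omega$, for large $A$ we have

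$$L\ge A/8b,\qquad L^3k_0t\ge A^4/(8b)^3 .$$

Given the passable set, each of its cells has nucleated by time $s+t/2$, independently, with probability at least $p_0(1-e^{-k_0t/2})$. The chance that a main cluster satisfying (A) has no nucleus by then is at most $\exp[-cL^3\min(1,k_0t)]$.

Now fix a passable path of at most $bL$ steps between each pair of cells in that cluster. Starting at time $s+t/2$, crystal advances along such a path at least as fast as the successive growth attempts arrive. The traversal takes longer than $2bL/k\le t/2$ with probability at most $e^{-cL}$. There are at most $(10L+1)^6$ pairs.

Call a block good if it satisfies (A), contains a nucleus in its main cluster, and has all these traversals completed in time. Its whole main cluster is then crystalline at $s+t$. This rule inspects cells only within $5+b$ block spacings, and its failure probability tends to zero as $A\to\infty$. By (B) the good blocks percolate. Their main clusters overlap, which proves Eq. (6).

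Below $T_p$ we may take $s=0$. The web then forms within a time $A/\Omega$ even when $p_0$ is far below the percolation threshold. This includes a frozen glass, with $\omega=0$. By Eq. (2),

$$\Omega=\omega_\nu e^{-5F_M^\ddagger/8k_BT},$$

which exceeds the scale $k_0$ assigned to web formation in Ref. [1] by the factor $e^{3F_M^\ddagger/8k_BT}$.

The combination $\Omega$ is the familiar one of Kolmogorov [18], and no appreciable amount of crystal can form sooner. Even if all cells were always ready and fertile, Eq. (3) would limit the mean volume grown from one nucleus to $C(1+kt)^3$. The crystalline fraction is therefore at most $Ck_0t(1+kt)^3$, which is small for $t\ll1/\Omega$.

Above $T_p$, choose $s$ so that the last member of Eq. (5) just exceeds $\delta$. In the limit $\Omega/\omega\to\infty$, Eqs. (4) and (6) give

$$\frac1p\ln\frac{1-p}{1-p_c}\;\le\;\omega t_w\;\le\;-\ln\left[1-\frac{\delta}{p_0(1-p)}-\frac{\omega}{k_0}\right],\tag{7}$$

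provided the bracket is positive. For $\omega/k_0\ll\delta\ll1$ the two sides reduce to $\delta/[p(1-p)]$ and $\delta/[p_0(1-p)]$. Equation (1) gives $p_0\approx0.24$ at $T_p$, so the two bounds differ by less than 30 percent. In this regime the lifetime of the liquid, counted in α relaxation times, falls linearly as $T_p$ is approached.

The effect covers a substantial range. At $p_0=0.161$, about half the threshold, Eq. (1) gives $p=0.242$. Neither population percolates, yet for $k_0\gg\omega$ Eq. (7) gives $0.39<\omega t_w<0.85$.

Slow nucleation narrows this range but does not remove it. For any fixed $k_0/\omega>0$ the integral in Eq. (5) is positive at $s=1/(2\omega)$. Once $k$ is large enough, Eq. (6) therefore gives $t_w<1/\omega$ on an interval above $T_p$.

## Growth from a Seed as a First Passage Problem

Now set $k_0=0$ and place a crystalline seed at the origin. A cell is *contacted* when it first has a crystalline neighbor. Its waiting time $\tau_x$ runs from contact to conversion.

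List the cells in order of contact, breaking ties by a fixed rule. The identity and contact time of each cell are determined by the waiting times of those before it. Its own history is independent of theirs and is stationary. The waiting times are therefore independent and identically distributed, although the mosaic keeps changing.

The crystallization time of $x$ is then the minimum $\mathcal T(x)$ of $\sum\tau_y$ over paths from the origin to $x$, with the origin omitted from the sum. This is first passage percolation. The limit $1/v=\lim\mathcal T(ne_1)/n$ exists almost surely and in mean [19], and defines the growth speed along a lattice axis.

Write $\tau=w+r$, where $w$ is the wait until the cell is first ready and $r$ is the independent remainder. The variable $w$ is zero with probability $p$, and otherwise exponential with rate $p\omega$. We represent it as $w_x=W(U_x)$, with independent labels $U_x$ uniform on $[0,1]$ and

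$$W(u)=\frac1{p\omega}\ln\frac{1-p}{1-u}\quad(u>p),\qquad W(u)=0\quad(u\le p).$$

The remainder $r$ includes an exponential time of rate $k$ spent ready. That time is interrupted on average $(1-p)\omega/k$ times, each for a mean duration $1/p\omega$. Hence $\langle r\rangle=1/pk$.

One static function will control $v$ from both sides. In ordinary percolation at density $q$, let $D(x)$ be the least number of steps from the origin to $x$ through open sites. The origin need not be open, and $D=\infty$ if there is no such path. Define

$$Z(x)=\langle e^{-zD(x)}\rangle_q,\qquad\kappa(q,z)=-\lim_{n\to\infty}\frac1n\ln Z(ne_1).$$

Harris's inequality [20] gives $Z(x+y)\ge Z(x)Z(y)$. The limit therefore exists and equals the infimum over $n$, so $Z(ne_1)\le e^{-n\kappa}$. The function $\kappa$ is nonnegative, increasing and concave in $z$. As $z\to0$ it decreases to $1/\xi(q)$, where $\xi$ is the percolation correlation length. This length is finite below $p_c$ and diverges at $p_c$ [20].

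Consider first the upper bound on $v$. By Eq. (3), with probability tending to one, $\mathcal T(ne_1)$ is at least the passage time $\tilde{\mathcal T}$ for the weights $w_x+1/20k$. Fix $q\in(p,1)$ and open each cell with probability $e^{-\lambda w_x}$, where

$$\lambda=p\omega\,\frac{1-q}{q-p}.$$

Since $\langle e^{-\lambda w}\rangle=q$, the open cells form ordinary percolation at density $q$. Given the $w_x$, a path is entirely open with probability $e^{-\lambda\sum w}$, and its length then bounds $D$. Applying this to the optimal path gives $\langle e^{-\lambda\tilde{\mathcal T}}\rangle\le Z(ne_1)$ with $z=\lambda/20k$. Jensen's inequality now yields

$$v\le\frac{\lambda}{\kappa(q,\lambda/20k)}.\tag{8}$$

For the lower bound we must construct a fast path. We adapt the sequential coupling used in the transportation inequalities of Marton and Talagrand [21]. Work in a finite box, with $D=D(ne_1)$ measured inside it. Let $Q$ be the percolation law at density $q$, reweighted by $e^{-zD}/Z$. Its relative entropy $H$ with respect to the original law satisfies

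$$H+z\langle D\rangle_Q=-\ln Z.$$

Order the cells. Let $q_x$ be the $Q$ probability that $x$ is open, given the states of the earlier cells. Generate a configuration $\sigma$ by declaring $x$ open when $U_x\le q_x$. Then $\sigma$ has law $Q$, and so it contains a shortest open path $\gamma$ to $ne_1$. The chain rule for relative entropy reads

$$H=\sum_x\langle K(q_x\|q)\rangle,\qquad K(u\|q)=u\ln\frac uq+(1-u)\ln\frac{1-u}{1-q}.$$

Given all of $\sigma$, the label of an open cell is uniform on $[0,q_x]$. Its mean wait is $I(q_x)/(p\omega q_x)$, where $I(u)=p\omega\int_0^uW$. This function vanishes for $u\le p$, and otherwise

$$I(u)=u-p+(1-u)\ln\frac{1-u}{1-p}.$$

Suppose that $I(u)\le g\,[K(u\|q)+\zeta u]$ for all $u$, with $g\ge1$ and $\zeta\ge0$. Summing along $\gamma$ gives

$$\langle\mathcal T(ne_1)\rangle\le\frac{g}{p\omega}\left\langle\sum_{x\in\gamma}\frac{K(q_x\|q)}{q_x}+\zeta D\right\rangle+\frac{\langle D\rangle_Q}{pk}.$$

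Extend the sum to all open cells. Each is open with conditional probability $q_x$, so the extended sum has mean at most $H$. With $z=\zeta+\omega/k$, the right side is thus at most $-(g/p\omega)\ln Z$. Enlarging the box and then $n$ gives $v\ge p\omega/[g\,\kappa(q,z)]$.

Two choices satisfy the condition on $I$. The first is $q=p$, $g=1$, $\zeta=0$, because $u\ln(u/p)\ge u-p$. For the second, take any $q\ge p$. For $u\ge p$, the inequalities $\ln y\le y-1$ and $K(u\|q)\ge2(u-q)^2$ give

$$I(u)\le\frac{(u-p)^2}{1-p}\le\frac{K(u\|q)+2(q-p)^2u/p}{1-p}.$$

The two resulting bounds are

$$v\ge\frac{p\omega}{\kappa(p,\omega/k)},\qquad v\ge\frac{p(1-p)\,\omega}{\kappa\big(q,\ \omega/k+2(q-p)^2/p\big)}.\tag{9}$$

When $k/\omega\to\infty$ at fixed $p<q<p_c$, Eqs. (8) and (9) become

$$\xi(p)\;\le\;\frac{v}{p\omega}\;\le\;\frac{1-q}{q-p}\,\xi(q).\tag{10}$$

The rate $p\omega$ proposed in Ref. [1] for $T>T_p$ is therefore too small by a factor that diverges at $T_p$.

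We can make the decoupling explicit without any scaling assumption. At $q=p_c$, let $N_m$ be the mean number of sites with $D=m$, and let $B_m=N_1+\dots+N_m$. Explore the cluster out to distance $m$. Shortest paths to farther sites continue from the last shell through unexamined sites, so $B_{m+n}\le B_m+N_mB_n$, as in Ref. [22]. If some $N_m$ were less than one, $B_n$ would be bounded. This contradicts the divergence of the mean cluster size at $p_c$ [23]. Hence every $N_m\ge1$, and

$$\sum_{x\ne0}Z(x)=\sum_{m\ge1}N_me^{-zm}\ge\frac1{e^z-1}.$$

On the other hand, a site with $\|x\|_\infty=n$ can be added to a symmetric image of itself to reach a point $2n$ steps along an axis. Therefore $Z(x)^2\le e^{-2n\kappa}$. There are at most $26n^2$ such sites, so

$$\sum_{x\ne0}Z(x)\le26\sum_{n\ge1}n^2e^{-\kappa n}=\frac{26\cosh(\kappa/2)}{4\sinh^3(\kappa/2)}\le\frac{52}{\kappa^3}.$$

The last step uses $(\sinh y/y)^3\ge\cosh y$. Comparing the two estimates gives $\kappa(p_c,z)\le4.5\,z^{1/3}$ for $z\le1$. Taking $q=p_c$ in Eq. (9), we find for $p\le p_c$

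$$v\ge\frac{p(1-p)\,\omega}{4.5\,\big[\omega/k+2\delta^2/p\big]^{1/3}},\tag{11}$$

whenever the bracket is at most one. In particular, $v\ge c\,k^{1/3}\omega^{2/3}$ throughout the range $0\le\delta\le(\omega/k)^{1/2}$.

## The Growth Law near the Percolation Temperature

The bounds so far leave a gap in the exponents. To close it we use the fact that a stalled front has many possible gateways, and needs only the first that opens.

Choose densities $p_-\le p$ and $p_+>p_-$, and a scale $L\ge2$. Call a cell *easy* if $U_x\le p_-$, and *marginal* if $p_-<U_x\le p_+$. A marginal cell $x$ is *red* if it can be a bottleneck on scale $L$. Precisely, after opening the easy cells and some subset of the other marginal ones, two neighbors of $x$ must reach the surface of $x+\Lambda_L$ without being connected to each other in that cube with $x$ removed.

Given $M,R\ge1$, call a block good if three conditions hold:

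1. It is well connected at density $p_+$.
2. Its cube $\Lambda_{5L}$ contains at most $M$ red cells.
3. Every easy cluster meeting or adjoining that cube has diameter at most $L$, and any two of its cells are joined by an easy path of at most $R$ cells.

These conditions inspect only $\Lambda_{7L}$. Suppose they hold with probability at least $1-\epsilon$, with $\epsilon$ as in (B). We show that

$$\frac1v\le\frac{CM}{L}\left[W(p_+)+\frac{R}{pk}\right],\tag{12}$$

with a universal constant $C$.

With probability bounded below, a chain of at most $Cn$ good blocks joins the origin to $nLe_1$. Their main clusters contain a path of easy and marginal cells, with ends $y$ and $y'$ within distance $L$ of these two points. Among the marginal cells of this path, choose a minimal subset $S$ that connects $y$ to $y'$ together with the easy cells of the whole lattice.

Removing any cell of $S$ breaks this connection. Every cell of $S$ farther than $L$ from both ends is therefore red, and

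$$|S|\le CnM+2(2L+1)^3.$$

A self-avoiding connection consists of the cells of $S$ and at most $|S|+1$ easy stretches. By condition 3, each stretch can be replaced by one with at most $R$ cells. After erasing loops, the waits $w$ along the new path total at most $|S|\,W(p_+)$.

The remainders $r$ are independent of the labels. With probability at least one half, they total at most $2(|S|+1)(R+1)/pk$. Joining $y$ and $y'$ to the endpoints takes a time whose mean is bounded in $n$. Since $\mathcal T(nLe_1)/nL$ converges to the constant $1/v$, a bound holding with probability bounded below suffices. This proves Eq. (12).

We now introduce the two hypotheses. They concern static percolation only, and involve its correlation length exponent $\nu$ and shortest path dimension $d_{\min}$. For small $\Delta>0$ we assume:

**(H1)** With $p_\pm=p_c\pm\Delta$, blocks are good with probability at least $1-\epsilon$ for some $L\asymp\Delta^{-\nu}$, bounded $M$, and $R\le CL^{d_{\min}}$.

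**(H2)** $\xi(p_c-\Delta)\le C\Delta^{-\nu}$ and $\kappa(p_c+\Delta,\Delta^{\nu d_{\min}})\ge c\,\Delta^{\nu}$.

Here $\asymp$ means equality up to constant factors. The hypotheses express the usual picture, with one diverging length that is crossed in about $\xi^{d_{\min}}$ steps. The bound on $M$ corresponds to Coniglio's relation [24]: a correlation volume holds about $1/\Delta$ bottlenecks, and a fraction of order $\Delta$ of them are marginal. Its planar analogue is a theorem [25].

Define

$$\delta_*=(\omega/k)^{1/(1+\nu d_{\min})},\qquad\theta=\frac{\nu(d_{\min}-1)}{1+\nu d_{\min}}.$$

Under (H1) and (H2), for small $|p-p_c|$ and $\omega/k$,

$$v\asymp\begin{cases}\omega\,(p_c-p)^{-(1+\nu)},& p\le p_c-\delta_*,\\[2pt] k^{1-\theta}\omega^{\theta},& |p-p_c|\le\delta_*,\\[2pt] k\,(p-p_c)^{\nu(d_{\min}-1)},& p\ge p_c+\delta_*.\end{cases}\tag{13}$$

For the lower bounds, take $\Delta=\max(|p-p_c|,\delta_*)$ in (H1). Equation (12) becomes

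$$1/v\le C\Delta^{\nu}\left[W(p_+)+\Delta^{-\nu d_{\min}}/k\right].$$

In the first two regimes $W(p_+)\le C\Delta/\omega$, and in the third $W(p_+)=0$. The second term is at most $\Delta/\omega$, with equality in the middle regime. This gives all three lower bounds.

For the upper bound in the first regime, put $q=p_c-\Delta/2$ in Eq. (8). Then $v\le\lambda\,\xi(q)\le C\omega\Delta^{-1-\nu}$.

In the other two regimes put $q=p_c+2\Delta$. Now $q-p\ge\Delta$, so

$$z=\frac{\lambda}{20k}\le\frac{\omega}{k\Delta}\le\Delta^{\nu d_{\min}}.$$

Concavity of $\kappa$ and (H2) give $\kappa(q,z)\ge c\,z\,\Delta^{\nu(1-d_{\min})}$. Equation (8) then yields $v\le Ck\Delta^{\nu(d_{\min}-1)}$, which completes the derivation of Eq. (13).

The published values $\nu\approx0.876$ and $d_{\min}\approx1.376$ [13,26] give $1+\nu\approx1.88$, $\theta\approx0.15$ and $\nu(d_{\min}-1)\approx0.33$.

The third line of Eq. (13) is the known law for propagation along a tortuous infinite cluster [9,10]. The first two lines differ from the case of a fixed delay, where the slow side speed is proportional to $\xi$ [10–12]. The front takes the earliest of about $1/\delta$ gateways, which shortens each wait by a factor $\delta$. A similar sensitivity to the shortest delays is known for critical first passage in the plane [27].

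The derivation of Eq. (13) uses the law of $w$ only through $\langle e^{-\lambda w}\rangle$ and $W(p_+)$, so it also covers stretched relaxation. Suppose $w$ has finite mean and $P(0<w\le t)\asymp(\omega t)^\beta$ at short times, with $r$ as before. Then $\lambda\asymp\omega\Delta^{-1/\beta}$ and $W(p_+)\le C\Delta^{1/\beta}/\omega$. The same steps give Eq. (13) with $1+\nu$ replaced by $1/\beta+\nu$, and $1+\nu d_{\min}$ by $1/\beta+\nu d_{\min}$.

## Observations of Fast Growth and Large Clusters

The following are estimates based on Eq. (13), whose prefactors we have not determined.

For the ratio $k/\omega\sim10^4$ estimated in Ref. [1], the crossover width is $\delta_*\sim0.015$. At $T_p$ the ratio $v/\omega$ is already about $10^{3.4}$. On a logarithmic scale, about 85 percent of the enhancement thus develops above the percolation temperature. Fast growth should have a precursor in the equilibrium liquid. One has been reported [4], although this does not establish its mechanism.

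The growth rate itself can pass through a minimum. Treating the first line of Eq. (13) as a proportionality gives

$$T_{\min}-T_p\approx\frac{1+\nu}{d\ln\omega_\alpha/dT}\approx0.81\,\frac{T_g}{m_f},$$

where $m_f$ is the fragility index and $T_p$ is taken to be near $T_g$. For o-terphenyl, with $T_g\approx246$ K and $m_f\approx80$, the separation is about 2.5 K. The minimum requires $p$ to change by more than $\delta_*$ over this interval. Otherwise the model predicts only a shoulder, so the observed sharpness of the onset [3] is a quantitative test of the percolation mechanism.

Equation (10) also restricts the interpretation of Fischer's scattering. When conversion is fast, the front advances on average by at least one correlation length in each interval $1/p\omega_\alpha$. Large ramified crystallites therefore cannot keep their size for many relaxation times. If they are the source of long-lived excess scattering, some further process must slow renewal at their surfaces or dissolve their tips.

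## Implications

Static percolation does not mark the kinetic limit of the supercooled liquid in this model. When conversion is fast, the web outruns α relaxation above the heterogeneous threshold, and therefore well above the homogeneous one. Its formation time is set by the renewal of the mosaic above $T_p$, and by nucleation and growth together below it. Seeded growth likewise separates from α relaxation gradually, along a crossover whose exponents are those of static percolation.

Equations (4)–(12) are proved for the model, while Eq. (13) is conditional on (H1) and (H2). The model itself keeps the idealizations of independent cells, a sharp division into ready and blocked states, and irreversible conversion. A continuous spread of conversion rates should round the crossover further. Elastic stress [28] and the termination of fast growth by fluidity [29] are absent. Measuring growth speed and relaxation time together through the onset, and comparing them with Eq. (13), would show how much of the anomaly percolation alone can explain.
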